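\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\tilde\rho}
\newcommand{\hr}{\hat\rho}
\newcommand{\hP}{\hat\Pi}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\it Proof.} }

\title{Optimal rates of convergence from the highly compressible Navier-Stokes equations to the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the Navier-Stokes equations on the line with viscosity $\rho^\alpha$, pressure $\ep\rho^\gamma$ and zero initial effective velocity. As $\ep\to0$, the density tends to a solution of the porous medium equation. Haspot and Zatorska proved the rate $\ep^{1/2}$ in $H^{-1}(\R)$ and, for $\alpha\le\frac32$, the rate $\ep^{1/4}$ in $L^2(\R)$. We find the optimal rates in $H^{-1}(\R)$ and in $L^p(\R)$, $1\le p\le2$, for all $\alpha>1$ and $\gamma>1$. They hold for every weak solution, with vacuum allowed. In $H^{-1}(\R)$ the rate is $\ep$ if $\alpha\le2\gamma$ and $\ep^{\alpha/(2(\alpha-\gamma))}$ otherwise. In $L^2(\R)$ it is $\ep$ in a range that includes all $\alpha\le\frac32$. For $\gamma\ge\alpha$ we also show that a compactly supported density stays compactly supported, with outer interfaces within $O(\ep)$ of those of the limit.

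\section{Introduction}

A one-dimensional barotropic flow with degenerate viscosity and Mach number $\ep^{-1/2}$ is described by
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho_\ep+\p_x(\rho_\ep u_\ep)=0,\\
\p_t(\rho_\ep u_\ep)+\p_x(\rho_\ep u_\ep^2)-\p_x(\rho_\ep^\alpha\p_xu_\ep)+\ep\p_x\rho_\ep^\gamma=0,
\end{cases}
\end{equation}
where $x\in\R$, $\alpha>1$ and $\gamma>1$. In terms of the effective velocity $v_\ep=u_\ep+\rho_\ep^{\alpha-2}\p_x\rho_\ep$, which underlies the entropy of D. Bresch and B. Desjardins \cite{BD}, the first equation becomes $\p_t\rho_\ep-\frac1\alpha\p_{xx}\rho_\ep^\alpha=-\p_x(\rho_\ep v_\ep)$. Only the pressure generates effective velocity. If $v_\ep$ vanishes initially, the expected limit as $\ep\to0$ is therefore
\begin{equation}\label{PM}
\p_t\tr-\frac1\alpha\p_{xx}\tr^\alpha=0,\qquad \tr(0,\cdot)=\rho_0 .
\end{equation}

This connection was found by B. Haspot \cite{H}. The first quantitative result is due to B. Haspot and E. Zatorska \cite{HZ}. For the weak solutions of Q. Jiu and Z. Xin \cite{JX} they proved
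\begin{equation}\label{HZ}
\|(\rho_\ep-\tr)(t)\|_{H^{-1}}\le C(\ep t)^{1/2},\qquad
\|(\rho_\ep-\tr)(t)\|_{L^2}\le C(\ep t)^{1/4},
\end{equation}
the second bound for $\alpha\le\frac32$. In the same range, and for compactly supported data, they showed that the mass outside the support of $\tr$ is $O(\ep^{1/4})$. Z. Liang \cite{L} carried their method over to dimensions two and three, obtaining $L^2$ rates with exponents below $\frac14$ for $\alpha\ge\frac32$ and suitable $\gamma\ge2\alpha-1$. The high Mach number limit has since been studied for capillary fluids by M. Caggio and D. Donatelli \cite{CD}, and for constant viscosities near a positive constant state by J. Ni and Z. Zhang \cite{NZ}. We know of no improvement of \eqref{HZ}, and of no lower bounds.

Here we determine the optimal rates for all $\alpha,\gamma>1$. Three effects compete. In the bulk of the fluid the pressure is a regular perturbation of size $\ep$. It moves a front by a distance of order $\ep$, which costs $\ep^{1/p+1/(\alpha-1)}$ in $L^p$. Finally, if $\gamma<\alpha$, it is no perturbation at all at densities of order $\ep^{1/(\alpha-\gamma)}$.

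The estimates \eqref{HZ} rest on the entropy bound $\|\sqrt{\rho_\ep}v_\ep\|_{L^2}\le C\ep^{1/2}$. We use instead the identity
\[
\p_t\rho_\ep=\p_{xx}\Pi,\qquad \Pi=\frac{\rho_\ep^\alpha}{\alpha}+\ep Q,
\]
where $Q$ is the time integral of $\rho_\ep^\gamma$ along particle paths. Formulas of this kind go back to A. V. Kazhikhov and V. V. Shelukhin \cite{KS}. Our key observation is that $t^k\Pi$ is nondecreasing in time for some $k<1$, even in the presence of vacuum. This is an analogue for \eqref{NS} of the estimate of D. G. Aronson and Ph. B\'enilan \cite{AB}, and it bounds the memory term $Q$ by the present density. The material derivative of $-\Pi$ is the active potential of P. Constantin, T. Drivas, H. Nguyen and F. Pasqualotto \cite{CDNP}, who proved a maximum principle for it for smooth solutions without vacuum. In the absence of vacuum, a one-sided bound on $\p_xv_\ep$ was obtained by C. Burtea and B. Haspot \cite{BH}.

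The $H^{-1}$ rate then follows from the classical $H^{-1}$ energy method, used for another singular limit in \cite{DDP}. The $L^p$ rates need a pointwise estimate. We derive it with the two-point maximum principle of S. N. Kruzhkov \cite{K} (see also \cite{AC}), applied in the mass variable.

\medskip

Section \ref{S2} contains the statements, and Section \ref{S3} lists the results that we quote. In Section \ref{S4} we describe and construct weak solutions and prove the monotonicity of $t^k\Pi$. The main theorems are proved in Section \ref{S5}. Some open questions are collected in Section \ref{S6}.

\medskip

\noindent{\bf Notation:} We write
\[
n=\alpha-1,\qquad \beta=(\alpha-\gamma)_+\in[0,n),\qquad z(s)=s^\alpha/\alpha,
\]
and $\vee$, $\wedge$ for maximum and minimum. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\alpha$, $\gamma$ and $p$. In the proofs we drop the index $\ep$ and write partial derivatives as subscripts.

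\section{Main results}\label{S2}

Our assumptions on the initial data are
\begin{equation}\label{data}
0\le\rho_0\in L^1(\R)\cap L^\infty(\R),\qquad \p_x\rho_0^{\alpha-\frac12}\in L^2(\R),\qquad (\rho_\ep u_\ep)|_{t=0}=-\p_xz(\rho_0).
\end{equation}
These are the assumptions of \cite{HZ} without the moment of order $2+\nu$ of the velocity. We set $M=\|\rho_0\|_{L^1}>0$ and $K=\|\rho_0\|_{L^\infty}$. The notion of solution is also that of \cite{HZ,JX}.

\begin{definition}\label{Def}
A pair $(\rho,u)$, with $\rho\ge0$ and $u=0$ on $\{\rho=0\}$, is a weak solution if for all $T>0$
\[
\rho\in L^\infty(0,T;L^1\cap L^\gamma)\cap C([0,T];(W^{1,\infty})'),\qquad
\p_x\rho^{\alpha-\frac12},\ \sqrt\rho u\in L^\infty(0,T;L^2),
\]
and \eqref{NS} holds with the data \eqref{data} for test functions in $C_c^\infty([0,\infty)\times\R)$. The term $\rho^\alpha\p_xu$ is understood as the distribution
\[
S=\p_x\big(\rho^{\alpha-\frac12}\sqrt\rho u\big)-\frac{2\alpha}{2\alpha-1}\sqrt\rho u\,\p_x\rho^{\alpha-\frac12}.
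\]
\end{definition}

No energy or entropy inequality is required. We introduce the exponents
\begin{equation}\label{sigma}
\sigma=\min\Big\{1,\frac{\alpha}{2\beta}\Big\},\qquad
\sigma_p=\min\Big\{1,\ \frac1p+\frac1{\alpha-1},\ \frac{p-1}{p\beta}\Big\},
\end{equation}
where the entries containing $\beta$ are omitted if $\beta=0$. We put
\[
\omega_p(\kappa)=
\begin{cases}
\kappa\,\big(\log(2+1/\kappa)\big)^{1/p}&\text{if }\sigma_p=1=\frac1p+\frac1{\alpha-1},\\
\kappa^{\sigma_p}&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{T1}
Let $\alpha>1$, $\gamma>1$ and assume \eqref{data}. For each $\ep>0$ there is a global weak solution. Moreover, there is $\kappa_0=\kappa_0(\alpha,\gamma)>0$ such that every weak solution satisfies the following estimates at all times $t>0$ with
\[
\kappa:=\ep tK^{\gamma-\alpha}\le\kappa_0 .
\]
1. In the homogeneous space $\dot H^{-1}(\R)$, and hence in $H^{-1}(\R)$,
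\begin{equation}\label{rateH}
\|(\rho_\ep-\tr)(t)\|_{\dot H^{-1}}\le C(MK^\alpha t)^{1/2}\,\kappa^\sigma .
\end{equation}
2. For $1\le p\le2$,
\begin{equation}\label{rateL}
\|(\rho_\ep-\tr)(t)\|_{L^p}\le C(MK^{p-1})^{1/p}\,\omega_p(\kappa).
\end{equation}
\end{theorem}

\begin{remark}
We always have $\sigma>\frac12$, and $\sigma=1$ exactly when $\alpha\le2\gamma$. For $\alpha\le\frac32$ and any $\gamma>1$ we have $\sigma=\sigma_2=1$, so the right-hand sides in \eqref{HZ} become $C\ep t^{3/2}$ and $C\ep t$.
\end{remark}

\begin{remark}
The restriction $\kappa\le\kappa_0$ can be dropped for solutions with $\rho_\ep\le\bar K$ for all times, if $C$ may depend on $\bar K/K$. For $\ep\le1$ this covers the solutions of \cite{HZ} and those constructed below. Indeed, for $\kappa\ge\kappa_0$ the bound \eqref{rateL} is then trivial, and \eqref{energy} below gives $\|(\rho_\ep-\tr)(t)\|_{\dot H^{-1}}^2\le\ep t^2\bar K^\gamma M$.
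\end{remark}

The next theorem shows that none of these rates can be improved, for any $\alpha,\gamma>1$. It uses the Barenblatt solution of \eqref{PM},
\begin{equation}\label{Bar}
B(t,x)=(1+t)^{-\frac1{\alpha+1}}\Big(1-\frac{nx^2}{2(\alpha+1)(1+t)^{2/(\alpha+1)}}\Big)_+^{1/n}.
\end{equation}

\begin{theorem}\label{T2}
Let $\alpha>1$, $\gamma>1$, $1\le p\le2$. The following holds for any choice of weak solutions.

\noindent 1. If $\rho_0=B(0,\cdot)$ and $\ep$ is small, then $\|(\rho_\ep-\tr)(1)\|_{H^{-1}}\ge c\ep$. If in addition $\sigma_p=\min\{1,\frac1p+\frac1{\alpha-1}\}$, then $\|(\rho_\ep-\tr)(1)\|_{L^p}\ge c\,\omega_p(\ep)$.

\noindent 2. Let $\gamma<\alpha$, and let $g$ be any positive function with $g(\ep)\to0$ as $\ep\to0$. There are a datum satisfying \eqref{data} and a sequence $\ep\to0$ along which
\[
\|(\rho_\ep-\tr)(1)\|_{H^{-1}}\ge g(\ep)\,\ep^{\frac{\alpha}{2\beta}},\qquad
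\|(\rho_\ep-\tr)(1)\|_{L^p}\ge g(\ep)\,\ep^{\frac{p-1}{p\beta}}.
\]
\end{theorem}

These data have bounded velocity, so they are admissible in \cite{HZ} as well. Our last result concerns the location of the mass. Let $\Omega_t=\supp\tr(t,\cdot)$.

\begin{theorem}\label{T3}
Let $\alpha>1$, $\gamma>1$, assume \eqref{data}, and consider any weak solution.

\noindent 1. If $\gamma\ge\alpha$ and $\kappa\le\kappa_0$, then $\supp\rho_\ep(t)\subset\Omega_{(1+C\kappa)t}$, the closed convex hull of $\supp\rho_\ep(t)$ contains $\Omega_t$, and
\[
\int_{\R\setminus\Omega_t}\rho_\ep(t)\dd x\le CM\kappa^{\frac{\alpha}{\alpha-1}}.
\]
2. If $\alpha-1<\gamma<\alpha$ and $\rho_0$ has compact support, then for each fixed $t>0$ this integral is $O(\ep^{\alpha/(2\alpha-1-\gamma)})$ as $\ep\to0$.
\end{theorem}

\begin{remark}
Both exponents exceed $1$, and the two cases cover all $\gamma>1$ when $\alpha\le2$. The outer interfaces of a compactly supported $\tr$ are locally Lipschitz for $t>0$ \cite{V}. Part 1 therefore places the endpoints of $\supp\rho_\ep(t)$ within $O(\ep)$ of them. For $\gamma\ge\alpha$ this addresses the question on interfaces raised in \cite[Section 5]{HZ}.
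\end{remark}

\section{Overview of known results}\label{S3}

\subsection{The porous medium equation}

By \eqref{data}, $\rho_0$ is continuous and vanishes at infinity. We use the following standard facts, see \cite{V}.

\begin{itemize}
\item[(P1)] Problem \eqref{PM} has a unique bounded weak solution $\tr\in C([0,\infty);L^1)$. It is continuous, has mass $M$, and satisfies $0\le\tr\le K$ and $\p_x\tr^\alpha\in L^2((0,\infty)\times\R)$. It tends to $0$ as $|x|\to\infty$, locally uniformly in $t\ge0$. The comparison principle holds, also on bounded intervals.
\item[(P2)] The function $\pi=\tr^n$ solves $\pi_t=\pi\pi_{xx}+\pi_x^2/n$ where it is positive. One has $\pi_{xx}\ge-1/t$ in the sense of distributions on $\R$, and $t\pi(t,x)$ is nondecreasing in $t$ \cite{AB}. In particular $\Omega_t$ is nondecreasing.
\item[(P3)] Let $b_1>0$. Suppose that a solution satisfies $0\le\tr\le1$ on $[-1,1]^2$ and $\tr(0,0)\ge b_1$. Then on $[-2a,2a]^2$ we have $\tr\ge b_1/2$, and the derivatives of $\tr$ of order at most two are bounded by $C$. Here $a\in(0,\frac18]$ and $C$ depend only on $\alpha$ and $b_1$. This combines the interior H\"older estimate \cite{DF} with regularity for uniformly parabolic equations.
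\end{itemize}

\subsection{Linear parabolic equations}

Let $w$ be a classical solution of $w_t-Aw_{yy}=F$ in $P_d=(t_1-d^2,t_1]\times(y_1-d,y_1+d)$, with $\Lambda^{-1}\le A\le\Lambda$. We use two interior estimates, see \cite[Chapters IV and VII]{Li}. The Schauder estimate bounds H\"older norms of $w_t$ and $w_{yy}$ on $P_{d/2}$ in terms of $d$, $\Lambda$, $\sup|w|$ and H\"older norms of $A$ and $F$. The Krylov--Safonov estimate states that
\begin{equation}\label{KSa}
\operatorname*{osc}_{P_{\mu d}}w\le C\mu^\vartheta\Big(\sup_{P_d}|w|+d^2\sup_{P_d}|F|\Big),\qquad 0<\mu<1,
\end{equation}
with $C$ and $\vartheta>0$ depending only on $\Lambda$.

\section{Weak solutions to system \eqref{NS}}\label{S4}

\subsection{The mass variable}

Let $(\rho,u)$ have the regularity of Definition \ref{Def} and solve the continuity equation. The bounds on the mass and on $\p_x\rho^{\alpha-1/2}$ make the functions $\rho(t,\cdot)$, $t\le T$, uniformly bounded and equicontinuous. Hence $\rho$ is continuous. Since $\rho u\in L^\infty(0,T;L^1)$, these functions have mass $M$ and form a tight family. They therefore tend to $0$ at infinity, uniformly for $t\le T$. Put
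\[
Y(t,x)=\int_{-\infty}^x\rho(t,x')\dd x',\qquad\text{so that}\quad Y_x=\rho,\quad Y_t=-\rho u .
\]
The density vanishes on every nontrivial interval on which $Y(t,\cdot)$ is constant. Hence $\rho=\hr(t,Y)$ for a function $\hr$ on $[0,\infty)\times[0,M]$ that vanishes at $y=0,M$. It is continuous, because $(t,x)\mapsto(t,Y)$ is a quotient map from the compact space $[0,T]\times[-\infty,\infty]$ onto $[0,T]\times[0,M]$.

In general, a hat denotes a function expressed in the variables $(t,y)$, so that $\int\rho g\dd x=\int_0^M\hat g\dd y$. We write $z=z(\rho)$ and $\rho v=\rho u+z_x$. As $z_x=\frac2{2\alpha-1}\sqrt\rho\,\p_x\rho^{\alpha-1/2}$, we have $\hat z\in L^\infty(0,T;H^1_0(0,M))$ and $\hat v\in L^\infty(0,T;L^2(0,M))$.

\begin{lemma}\label{Lv}
For such a pair, the momentum equation with its initial condition is equivalent to
\begin{equation}\label{veq}
(\rho v)_t+(\rho uv+\ep\rho^\gamma)_x=0,\qquad (\rho v)|_{t=0}=0 .
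\end{equation}
\end{lemma}

\pf On the open set $\{\rho>0\}$, both $\rho_x$ and $\rho u$ are locally square integrable. By mollification,
\[
F(\rho)_t+(F'(\rho)\rho u)_x=F''(\rho)\rho_x\,\rho u
\]
for every $F\in C^2$ vanishing near $0$. Let $F''\ge0$ increase to $z''$. The right-hand side is dominated by $C|\p_x\rho^{\alpha-1/2}||\sqrt\rho u|$, and in the limit $z_t+(\rho^\alpha u)_x=nuz_x$. This says that $z_t+uz_x+S=0$. The identity extends to test functions that do not vanish at $t=0$, since $z$ is continuous. Its $x$-derivative is the difference of the two equations in the statement. $\Box$

\medskip

Define the continuous functions
\[
\hat Q(t,y)=\int_0^t\hr^\gamma(s,y)\dd s,\qquad Q=\hat Q(t,Y),\qquad \Pi=z+\ep Q,
\]
as well as a potential and its Legendre transform,
\[
U(t,x)=\int_0^xY(0,x')\dd x'+\int_0^t\Pi(s,x)\dd s,\qquad U^*(t,y)=\sup_x\,\big(xy-U(t,x)\big).
\]

\begin{proposition}\label{Pstr}
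Every weak solution has the following properties.
\begin{itemize}
\item[(a)] $\hat Q\in L^\infty(0,T;H_0^1(0,M))$, and $U_x=Y$, $U_{xx}=\rho$, $U_t=\Pi$ everywhere.
\item[(b)] For $0<y<M$ we have $U^*_t=-\hP$. Moreover $U^*_{yy}=1/\hr$ where $\hr>0$, and $U^*_{yy}\ge1/s$ in the sense of distributions on any open interval where $\hr(t,\cdot)\le s$, $s>0$.
\item[(c)] On $\{\hr>0,\ t>0\}$ the function $\hP$ is of class $C^{1,2}$ and
\begin{equation}\label{Pieq}
\hP_t=\hr^{\alpha+1}\hP_{yy}+\ep\hr^\gamma .
\end{equation}
\item[(d)] Let $t_0>0$, $0<y_0<M$ and $\hr(t_0,y_0)=0$. Let $\phi\in C^{1,2}$ satisfy $\phi\le\hP$ near $(t_0,y_0)$ for $t\le t_0$, with equality at that point. Then $\phi_t(t_0,y_0)\ge0$.
\end{itemize}
\end{proposition}

\pf (a) Let $\psi\in C_c^\infty([0,\infty)\times(0,M))$. The function $\psi(t,Y)$ has compact support, a continuous $x$-derivative and a $t$-derivative in $L^2$. Since $\rho v\in L^\infty_tL^2_x$ and $\rho uv\in L^\infty_tL^1_x$, it can be used in \eqref{veq} after mollification. The two terms containing $u$ cancel, leaving
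\[
\iint\big(\hat v\psi_t+\ep\hr^\gamma\psi_y\big)\dd y\dd t=0 .
\]
Thus $\hat v=-\ep\hat Q_y$. Consequently $\rho v=-\ep Q_x$ and $Y_t=-\rho u=\Pi_x$, which gives (a).

(b) The supremum defining $U^*$ is attained on $\{x:Y(t,x)=y\}$. This set stays bounded for bounded $t$, and on it $U_t=\hP(t,y)$. The envelope theorem gives $U_t^*=-\hP$. The other claims hold because $X:=U^*_y$ is the generalised inverse of $Y$.

(c) The function $U^*$ is Lipschitz in $t$, and on the set in question $U^*_{yy}=1/\hr$ is locally $\frac12$-H\"older in $y$. Comparing $U^*_{yy}$ with a second difference quotient of step $|t-t'|^{2/5}$, we see that $\hr$ is locally H\"older in $t$ too. Now $U^*_t=-z(1/U^*_{yy})-\ep\hat Q$. If $D_s$ denotes the difference quotient in time, $w=D_sU^*$ therefore solves
\[
w_t=A_sw_{yy}-\ep D_s\hat Q,\qquad A_s=\int_0^1\Big(\frac{1-\mu}{\hr(t,y)}+\frac{\mu}{\hr(t+s,y)}\Big)^{-\alpha-1}\dd\mu .
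\]
Locally and uniformly in small $s$, the function $w$ is bounded, $A_s$ is bounded below, and $A_s$ and $D_s\hat Q$ are H\"older continuous. The Schauder estimate allows us to let $s\to0$.

(d) Suppose that $\phi_t(t_0,y_0)<0$. Subtract $\eta(t_0-t)+(y-y_0)^2$ from $\phi$, with $\eta>0$ small. Then, on a small closed rectangle with top side centred at $(t_0,y_0)$, the contact is strict and $\phi_t\le-2c_*<0$. Let
\[
\Pi^s(t,y)=\frac1s\int_{t-s}^t\hP(t',y)\dd t'=\frac{U^*(t-s,y)-U^*(t,y)}s .
\]
As $s\downarrow0$, the minimum points $(t_s,y_s)$ of $\Pi^s-\phi$ on the rectangle tend to $(t_0,y_0)$, and there $\Pi^s_t\le-2c_*$. Put $\rho_1=\hr(t_s-s,y_s)$ and $\rho_2=\hr(t_s,y_s)$. Since $\hat Q$ is nondecreasing in time, $z(\rho_1)-z(\rho_2)\ge2c_*s$. Choose $\rho_3\in(\rho_2,\rho_1)$ with $z(\rho_1)-z(\rho_3)=c_*s$. Then $1/\rho_3-1/\rho_1\ge c_*s\rho_1^{-\alpha-1}$. By (b),
\[
\Pi^s_{yy}(t_s,\cdot)\le-\tfrac12c_*\rho_1^{-\alpha-1}\quad\text{near }y_s .
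\]
As $\rho_1\to0$, the function $(\Pi^s-\phi)(t_s,\cdot)$ is strictly concave near its minimum point for small $s$. This is impossible. $\Box$

\medskip

The same objects can be built from $\tr$, with $\ep=0$. We denote them by $\tilde z,\tilde Y,\tilde X,\tilde U,\tilde U^*$, and we write $\check\rho,\check z$ for $\tr,\tilde z$ in the mass variable of $\tr$. The identities in (a)--(c) hold for them, with $\tilde z$ in place of $\Pi$.

\subsection{Existence}

Existence is stated in \cite{HZ}, following \cite{JX}, under an additional moment condition, and the argument given there uses $2\gamma>\alpha$. Since the range $\alpha>2\gamma$ matters here, we give a proof under \eqref{data} alone. It uses a standard particle scheme; compare \cite{KP}.

Let $\Delta=M/J$ and $Dg_j=(g_{j+1}-g_j)/\Delta$. For $0\le j<J$ choose $x_j(0)$ with $Y(0,x_j(0))=(j+\frac12)\Delta$. Put $\varrho_j=\Delta/(x_j-x_{j-1})$ for $0<j<J$, $\varrho_0=\varrho_J=0$, and $z_j=z(\varrho_j)$. We solve
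\[
\dot x_j=u_j:=-D(z+\ep Q)_j,\qquad \dot Q_j=\varrho_j^\gamma,\qquad Q_j(0)=0 .
\]
By the mean value theorem, $\varrho_j(0)$ is a value of $\hr_0$ at a point within $\Delta/2$ of $j\Delta$. Hence $\Delta\sum|Dz_j(0)|^2\le C\|z(\hr_0)\|_{H^1}^2$. Let $v_j=u_j+Dz_j=-\ep DQ_j$ and $\mathcal E=\frac{\ep\Delta}{\gamma-1}\sum\varrho_j^{\gamma-1}$. Summation by parts gives
\begin{align*}
\frac{\rm d}{{\rm d}t}\Big(\frac\Delta2\sum u_j^2+\mathcal E\Big)&=-\Delta\sum_{0<j<J}\varrho_j^{-\alpha-1}\dot z_j^2,\\
\frac{\rm d}{{\rm d}t}\Big(\frac\Delta2\sum v_j^2+\mathcal E\Big)&=-\ep\Delta\sum D(\varrho^\gamma)_j\,Dz_j\le0 .
\end{align*}
So $\Delta\sum|Dz_j|^2$, and with it $\max\varrho_j$, is bounded uniformly in $t$ and $J$, and also in $\ep\le1$. The particles never collide, and the solution is global.

The piecewise affine interpolants of $z_j$ at the nodes $j\Delta$ are bounded in $L^\infty(0,T;H^1_0)\cap H^1(0,T;L^2)$. Along a subsequence they converge, uniformly for bounded $t$, to a function $z(\hr)$. Those of $Q_j$ converge to $\hat Q=\int_0^t\hr^\gamma\dd s\in L^\infty(0,T;H^1_0)$. Set
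\[
\hP=z(\hr)+\ep\hat Q,\qquad W(t,y)=U^*(0,y)-\int_0^t\hP(s,y)\dd s .
\]
For each $t$, the increasing step functions equal to $x_j(t)$ on $(j\Delta,(j+1)\Delta)$ converge to $W_y(t,\cdot)$ in the sense of distributions. So $W(t,\cdot)$ is convex, and the convergence holds almost everywhere. Let $U(t,\cdot)$ be the Legendre transform of $W(t,\cdot)$.

Let $Y^J(t,\cdot)$ be piecewise affine with value $(j+\frac12)\Delta$ at $x_j(t)$, and constant outside $[x_0,x_{J-1}]$. These functions are uniformly Lipschitz and converge to the generalised inverse $Y=U_x$ of $W_y$. They satisfy $Y^J_x=\hr(t,Y^J)+o(1)$ uniformly, so $\rho:=Y_x=\hr(t,Y)$. The envelope theorem gives $U_t=\hP(t,Y)$.

Put $u=-\hP_y(t,Y)$ on $\{\rho>0\}$. Then $Y_t=-\rho u$. Thus $(\rho,u)$ solves the continuity equation, and it has the regularity of Definition \ref{Def}. Finally, $Q=\hat Q(t,Y)$ satisfies
\[
Q_t+uQ_x=\rho^\gamma,\qquad Q|_{t=0}=0 .
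\]
To justify this chain rule, mollify $\hat Q$ in $y$ and pass to the limit using $\int|g(Y)|\rho|u|\dd x\le\|g\|_{L^2(0,M)}\|\sqrt\rho u\|_{L^2}$. Since $\rho v=-\ep Q_x$, differentiation in $x$ gives \eqref{veq}. By Lemma \ref{Lv}, $(\rho,u)$ is a weak solution. $\Box$

\subsection{An estimate of Aronson--B\'enilan type}

For $A,T>0$, the change of variables
\begin{equation}\label{scale}
(\rho,u)\longmapsto\big(A^{-1}\rho,\ (T/A^n)^{1/2}u\big)\big(Tt,\ x_0+(TA^n)^{1/2}x\big)
\end{equation}
preserves \eqref{PM} and \eqref{data}, and replaces $\ep$ by $\ep TA^{\gamma-\alpha}$ in \eqref{NS}. It reduces Theorems \ref{T1} and \ref{T3} to the case $K=1$, $t=1$, $\kappa=\ep$. From now on we consider an arbitrary weak solution and assume that
\begin{equation}\label{A}
\text{either}\quad K=1\ \text{ and }\ \ep\le\kappa_0,\qquad\text{or}\quad\gamma<\alpha .
\end{equation}
The constant $\kappa_0$ will be decreased finitely many times. The second alternative is needed only for Theorem \ref{T2}.

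Under the first alternative,
\begin{equation}\label{sup}
\rho\le2\quad\text{on }[0,2]\times\R .
\end{equation}
Indeed, let $K_T=\sup_{[0,T]\times\R}\rho$ and $\eta>0$. The function $\hP-(\ep K_T^\gamma+\eta)t$ cannot attain its maximum over $[0,T]\times[0,M]$ at a positive time. Where $\hr>0$ this follows from \eqref{Pieq}. Where $\hr=0$ it follows from $\hP(t,y)-\hP(t-s,y)\le\ep K_T^\gamma s$. Hence $K_T^\alpha\le1+\alpha\ep TK_T^\gamma$, and continuity in $T$ gives \eqref{sup}.

Let $h=\ep^{1/\beta}$ if $\beta>0$, and $h=0$ if $\beta=0$. In both cases $\ep h^{\alpha-\beta}=h^\alpha$.

\begin{proposition}\label{PAB}
Assume \eqref{A} and let $k=\frac{2\alpha}{2\alpha+1}$. The functions $t^k\hP(t,y)$ and $t^k\Pi(t,x)$ are nondecreasing in $t\in[0,2]$. There is $C_0=C_0(\alpha,\gamma)\ge1$ such that on $[0,2]\times\R$
\begin{equation}\label{str}
\rho^\gamma\le C_0\rho^{\alpha-\beta},\qquad 0\le\Pi-z(\rho)\le f(\rho),\quad\text{where } f(s):=C_0\ep\,(s\vee h)^{\alpha-\beta}.
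\end{equation}
\end{proposition}

\pf Suppose that for some $\eta>0$ the function
\[
t_1^k\hP(t_1,y)-t_2^k\hP(t_2,y)-\eta t_2,\qquad 0\le t_1\le t_2\le2,\quad 0\le y\le M,
\]
has a positive maximum $F$. At a maximum point, $0<t_1<t_2$ and $0<y<M$. Let $\rho_i,\Pi_i,Q_i$ be the values at $(t_i,y)$. From $\Pi_1>\Pi_2$ and $Q_1\le Q_2$ we get $\rho_1>\rho_2\ge0$. So $\hP$ is $C^{1,2}$ near $(t_1,y)$, and $\hP_t(t_1,y)=-k\Pi_1/t_1$. The function
\[
\phi(t,y')=t^{-k}\big(t_1^k\hP(t_1,y')-F-\eta t\big)
\]
touches $\hP$ from below at $(t_2,y)$, and there $\phi_t<-k\Pi_2/t_2\le0$. By Proposition \ref{Pstr}(d), $\rho_2>0$. Hence $\hP$ is $C^{1,2}$ near $(t_2,y)$ as well, and
\[
\hP_t(t_2,y)<-k\Pi_2/t_2,\qquad t_1^k\hP_{yy}(t_1,y)\le t_2^k\hP_{yy}(t_2,y).
\]
Inserting this in \eqref{Pieq}, we obtain
\begin{equation}\label{G12}
G_1>G_2,\qquad\text{where}\quad G_i=\frac{t_i^{k-1}}{\rho_i}\big(A_i+\ep t_i\rho_i^{\gamma-\alpha}\big),\quad A_i=\frac{k\Pi_i}{\rho_i^\alpha}.
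\end{equation}

On the other hand, $A_i=k/\alpha+k\ep Q_i\rho_i^{-\alpha}$, so $k/\alpha\le A_1\le A_2$. Let $\mu=\rho_1/\rho_2>1$ and $s=\ep t_1\rho_1^{\gamma-\alpha}$. We have $\mu^\alpha\ge\Pi_1/\Pi_2>(t_2/t_1)^k$, and therefore $(t_2/t_1)^{k-1}\ge\mu^{-1/2}$. The weighted inequality between arithmetic and geometric means gives
\[
\frac{G_2}{G_1}\ge\mu^{1/2}\,\frac{A_1+s\mu^{\alpha-\gamma}}{A_1+s}\ge\mu^{\frac12-\frac{(\gamma-\alpha)s}{A_1+s}} .
\]
The last exponent is positive if $\gamma\le\alpha$. If $\gamma>\alpha$, it is positive for small $\kappa_0$ by \eqref{sup}. This contradicts \eqref{G12}, so $t^k\hP$ is nondecreasing.

Equivalently, $-U^*(\cdot,y)$ is a convex function of $t^{1-k}$. Then so is $U(\cdot,x)=\sup_y(xy-U^*(\cdot,y))$, which means that $t^k\Pi$ is nondecreasing.

The first inequality in \eqref{str} is trivial for $\gamma\le\alpha$ and follows from \eqref{sup} otherwise. For $t'\le t\le2$ we have $\hr^\alpha(t',y)\le\alpha(t/t')^k\hP(t,y)$. As $k<1$, integration in $t'$ yields
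\[
Q\le C\Pi^{1-\beta/\alpha}\le C\rho^{\alpha-\beta}+C(\ep Q)^{1-\beta/\alpha}.
\]
The last term is at most $\frac12Q+Ch^{\alpha-\beta}$, by Young's inequality if $\beta>0$ and by the smallness of $\kappa_0$ if $\beta=0$. This proves \eqref{str}. $\Box$

\section{Proof of main results}\label{S5}

Throughout this section we assume \eqref{A} and put
\[
R=\rho-\tr,\qquad V=U-\tilde U .
\]
Then $V_{xx}=R$, $V_t=\Pi-\tilde z$ and $V(0,\cdot)=0$. Also $V\to0$ as $|x|\to\infty$, uniformly for $t\le2$.

\subsection*{Proof of Theorem \ref{T1}, part 1}

Let $K=1$. We have $V_{xt}=-\rho u-\tilde z_x\in L^2((0,T)\times\R)$, and $V_x=Y-\tilde Y$ vanishes at infinity. Multiplying by $V_x$ and integrating by parts, we get
\begin{equation}\label{energy}
\frac12\|R(t)\|_{\dot H^{-1}}^2=\frac12\|V_x(t)\|_{L^2}^2=\int_0^t\!\!\int_\R I\dd x\dd s,\qquad I=(\tr-\rho)(z-\tilde z+\ep Q).
\end{equation}
Where $\rho\ge\tr$ we have $I\le0$. Where $\rho<\tr$, \eqref{str} gives, for times up to $1$,
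\[
I\le f(\tr)|R|-\frac1\alpha\tr^nR^2 .
\]
If $\tr\le h$, this is at most $C_0h^\alpha\tr$. If $h<\tr\le1$, it is at most
\[
Cf(\tr)^2\tr^{-n}\le C\ep^2\tr^{\alpha-2\beta}\,\tr\le C(\ep^2+h^\alpha)\tr .
\]
Hence $\|R(1)\|_{\dot H^{-1}}^2\le CM(\ep^2+h^\alpha)\le CM\ep^{2\sigma}$. The scaling \eqref{scale} gives \eqref{rateH}. $\Box$

\subsection*{Comparison of the potentials}

For $H>0$ with $H\ge h$, let $\theta_H=\alpha C_0\ep H^{-\beta}$. Then
\begin{equation}\label{theta}
f(s)\le\theta_Hz(s)\qquad\text{for }s\ge H .
\end{equation}
Thus, at densities above $H$, the effect of the pressure is bounded by that of a dilation of time.

\begin{lemma}\label{L1}
For $t\le2$ and all $x$,
\begin{equation}\label{one}
0\le V(t,x)\le\tilde U((1+\theta_H)t,x)-\tilde U(t,x)+tf(H).
\end{equation}
In particular,
\begin{equation}\label{out}
0\le V(1,x)\le Ch^\alpha\qquad\text{for }x\notin\Omega_2 .
\end{equation}
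\end{lemma}

\pf Let $\eta>0$. At a positive maximum of $-V-\eta t$ we would have $\tr\le\rho$, so the time derivative would be negative, which is impossible. At a positive maximum of $U(t,x)-\tilde U((1+\theta_H)t,x)-(f(H)+\eta)t$ we would have $\rho(t,x)\le\tr((1+\theta_H)t,x)$. The time derivative would be at most $f(\rho)-\theta_Hz(\rho)-f(H)-\eta<0$, which is again impossible. This proves \eqref{one}. For \eqref{out}, choose $H$ with $\theta_H=1$ if $\beta>0$. If $\beta=0$, then $\theta_H\le1$ and we let $H\to0$. $\Box$

\medskip

Near a front we need a better bound on the oscillation of $V$ than \eqref{one} provides.

\begin{lemma}\label{L2}
Let $L>0$, $h\le L\le H$ and $\theta=\theta_H$. There is a number
\begin{equation}\label{xi}
0<\xi\le C\ep\int_L^{2H}s^{\frac n2-\beta-1}\dd s
\end{equation}
such that, for $t\le2$ and all $x,x'\in\R$,
\begin{equation}\label{two}
V(t,x')-V(t,x)\le Cf(L)+\max_\pm\Big[\tilde U((1+\theta)t,x'\pm\xi)-\tilde U(t,x')\mp\xi\tilde Y(t,x)\Big].
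\end{equation}
\end{lemma}

\pf Put $\zeta(d)=L\vee d^{2/(\alpha+1)}$ and $d_H=H^{(\alpha+1)/2}$. Let $G$ be continuous and nonincreasing on $[0,\infty)$, equal to $C_0\ep\zeta^{-\beta-1}$ on $[0,d_H]$ and to $0$ on $[2d_H,\infty)$. Set
\[
\Phi(d)=\int_0^\infty(d\wedge s)\,G(s)\dd s,\qquad \xi=e^6\int_0^\infty G(s)\dd s .
\]
Then \eqref{xi} holds, $\Phi''=-G$ and $2\Phi(d)\ge d^2G(d)$. The last inequality and the monotonicity of $\Phi$ give
\begin{equation}\label{Phi}
f(\zeta(d)\wedge H)\le f(L)+2\Phi(d)\qquad\text{for all }d\ge0 .
\end{equation}

Let $\mathcal A(t,y)=U^*(t,y)-\tilde U^*(t,y)$ and $\mathcal B(t,y)=U^*(t,y)-\tilde U^*((1+\theta)t,y)$. By Proposition \ref{Pstr}(b), these are time integrals of continuous functions on $[0,2]\times[0,M]$ that vanish at $y=0,M$. We claim that
\begin{equation}\label{AB2}
\mathcal A(t,y)-\mathcal B(t,y')\le e^{3t}\big(f(L)+\Phi(|y-y'|)\big).
\end{equation}
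Otherwise the difference of the two sides has a positive maximum, at some $(t,y,y')$. There $t>0$. Also $d=|y-y'|>0$, because $\mathcal A\le\mathcal B$.

At $(t,y)$ we have $\hr\ge\check\rho$. If not, Proposition \ref{Pstr}(b) would make the maximised function strictly convex in $y$ nearby. Hence $\mathcal A_t(t,y)=\check z-\hP\le0$.

Next let $\rho_1=\hr(t,y')$ and $\rho_2=\check\rho((1+\theta)t,y')$. If $\rho_1>0$, the same argument in $y'$ gives $\rho_2>0$ and $1/\rho_1-1/\rho_2\ge G(d)$. It follows that $z(\rho_2)\ge z(\rho_1)+G(d)\rho_1^{\alpha+1}$, and this is also true if $\rho_1=0$. By \eqref{str},
\[
-\mathcal B_t(t,y')=\hP(t,y')-(1+\theta)z(\rho_2)\le f(\rho_1)-\theta z(\rho_1)-G(d)\rho_1^{\alpha+1}.
\]
The right-hand side is nonpositive if $\rho_1\ge H$, by \eqref{theta}. It is nonpositive if $d\le d_H$ and $\rho_1\ge\zeta(d)$, by the choice of $G$. In the remaining cases $\rho_1\le\zeta(d)\wedge H$. So \eqref{Phi} gives
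\[
\mathcal A_t(t,y)-\mathcal B_t(t,y')\le f(L)+2\Phi(d)<3e^{3t}\big(f(L)+\Phi(d)\big),
\]
which is impossible at the maximum. This proves \eqref{AB2}.

For $y,y'\in(0,M)$, inequality \eqref{AB2} implies
\[
-U^*(t,y')\le-\tilde U^*((1+\theta)t,y')+\xi|y-y'|-\mathcal A(t,y)+e^6f(L).
\]
Add $x'y'$, take the supremum over $y'$, and use $-U^*(t,y)\le U(t,x)-xy$. We obtain
\[
U(t,x')\le\max_\pm\big[\tilde U((1+\theta)t,x'\pm\xi)\mp\xi y\big]+U(t,x)+\tilde U^*(t,y)-xy+e^6f(L).
\]
As $y\to\tilde Y(t,x)$, we have $\tilde U^*(t,y)-xy\to-\tilde U(t,x)$, and \eqref{two} follows. $\Box$

\subsection*{A pointwise estimate}

Let $r>0$ and $N\ge2$. We call a point $(t_0,x_0)$, with $\frac12\le t_0\le1$, {\it $(r,N)$-regular} if
\[
\tr(t,x)\le r\qquad\text{for}\quad|t-t_0|\le N^{-2},\quad|x-x_0|\le r^{n/2}N^{-1}.
\]
This notion involves only $\tr$. Define
\[
m=2-\frac{2\beta}n\quad\text{if }\beta<\frac n2,\qquad\quad m=\frac{2\alpha}{\alpha+1}\quad\text{if }\beta\ge\frac n2 .
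\]
In both cases
\begin{equation}\label{m}
1<m\le2,\qquad m\ge2-\frac{2\beta}n,\qquad m\ge\frac{2(1+\beta)}{\alpha+1}.
\end{equation}

\begin{proposition}\label{Ploc}
For $b_1\in(0,1)$ there are $\delta_0,c,C>0$, depending only on $\alpha,\gamma,b_1$, with the following property. Let $(t_0,x_0)$ be $(r,N)$-regular and let $\delta:=\ep r^{-\beta}N^m\le\delta_0$. Then, at $(t_0,x_0)$,
\begin{itemize}
\item[(i)] $\rho\le6r$;
\item[(ii)] if $\tr\ge b_1r$, then $|R|\le C\delta r$ and $Q\ge c\,r^\gamma N^{-2}$.
\end{itemize}
\end{proposition}

\pf {\it Step 1: oscillation in space.} Let $\lambda=r^{n/2}/N$, $L=rN^{-2/(\alpha+1)}$ and $H=rN^{2/n}$. By \eqref{m}, $\ep L^{-\beta}\le\delta\le1$, so $L\ge h$ and Lemma \ref{L2} applies. We have
\[
\frac{f(L)}{r\lambda^2}=C_0\ep r^{-\beta}N^{\frac{2(1+\beta)}{\alpha+1}}\le C\delta,\qquad
\theta N^2=\alpha C_0\ep r^{-\beta}N^{2-\frac{2\beta}n}\le C\delta .
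\]
By \eqref{xi}, $\xi/\lambda$ is at most $C\ep r^{-\beta}$ times $N^{2-2\beta/n}$, $N\log N$ or $N^{2(1+\beta)/(\alpha+1)}$, according as $\beta$ is less than, equal to or greater than $n/2$. Hence $\xi\le C\delta\lambda$.

Let $|t-t_0|\le N^{-2}/2$ and let $x,x'$ be within $\lambda/2$ of $x_0$. For small $\delta_0$, all points occurring in \eqref{two} lie in the rectangle where $\tr\le r$. There $0\le\tilde U_t\le r^\alpha$ and $0\le\tilde U_{xx}\le r$. So the bracket in \eqref{two} is at most $C(\theta r^\alpha+\xi\lambda r)$, and $|V(t,x')-V(t,x)|\le C\delta r\lambda^2$.

We now use $N^2(t-t_0)$ and $(x-x_0)/\lambda$ as variables. We divide the densities by $r$, $\Pi$ by $r^\alpha$ and the potentials by $r\lambda^2$, and keep the same letters. Write $\mathcal C_s=[-s,s]^2$. By Proposition \ref{PAB} and $h\le r$, on $\mathcal C_1$ we have
\begin{equation}\label{resc}
\tr\le1,\qquad0\le\Pi-z(\rho)\le C\delta(\rho\vee1)^\alpha,\qquad\Pi(s,x)\le5\,\Pi(t,x)\ \text{ for }s\le t .
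\end{equation}
On $\mathcal C_{1/2}$ we have $|V(t,x')-V(t,x)|\le C_1\delta$. The source term in \eqref{Pieq} is now at most $C\delta\hr^{\alpha-\beta}$.

\smallskip
{\it Step 2: oscillation in time.} For $|t|\le\frac12$, the maximum of $V(t,x)-5C_1\delta x^2$ over $|x|\le\frac12$ is attained at an interior point. There $R\le10C_1\delta$, so $V_t\le C\delta$ by \eqref{resc}. This maximum therefore grows at a rate at most $C\delta$. In the same way, the minimum of $V+5C_1\delta x^2$ decreases at a rate at most $C\delta$. With $V_0=V(0,0)$ we obtain
\begin{equation}\label{osc}
|V-V_0|\le C\delta\qquad\text{on }\mathcal C_{1/2}.
\end{equation}
On $\mathcal C_{1/4}$, \eqref{resc} and \eqref{osc} give
\[
\Pi(t,x)\le20\int_t^{t+1/4}(\tilde z+V_t)(s,x)\dd s\le\frac5\alpha+C\delta .
\]
Hence $\rho\le6$ on $\mathcal C_{1/4}$, which proves (i). Interpolating between \eqref{osc} and $|V_{xx}|\le6$, we also get $|Y-\tilde Y|\le C\sqrt\delta$ there.

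\smallskip
{\it Step 3: nondegeneracy.} Assume $\tr(0,0)\ge b_1$ and take $a$ from (P3). On $\mathcal C_a$,
\[
5a\,\Pi(t,x)\ge\int_{t-a}^t(\tilde z+V_t)(s,x)\dd s\ge a\,z(b_1/2)-C\delta .
\]
By \eqref{resc}, $\rho\ge c$ on $\mathcal C_a$. Let $y_0=\tilde Y(0,0)$. On $\mathcal C_a$ we have $\tilde Y_x\ge b_1/2$, $|\tilde Y_t|\le C$ and $|Y-\tilde Y|\le C\sqrt\delta$. So there is $a_1\in(0,a)$, depending only on $\alpha$ and $b_1$, such that for small $\delta_0$ both $X$ and $\tilde X$ take values in $(-a,a)$ on
\[
\mathcal D=\{|t|\le a_1,\ |y-y_0|\le a_1\}.
\]
By the definition of the Legendre transform, $\mathcal A=U^*-\tilde U^*$ satisfies $-V(t,\tilde X)\le\mathcal A\le-V(t,X)$. Thus
\begin{equation}\label{Aosc}
|\mathcal A+V_0|\le C\delta\qquad\text{on }\mathcal D .
\end{equation}

\smallskip
{\it Step 4: linear estimate.} Let $w=\hP-\check z=-\mathcal A_t$. On $\mathcal D$ we have $c\le\hr,\check\rho\le6$, $|\check z_{yy}|\le C$ and $|\hr-\check\rho|\le C(|w|+\delta)$. Subtracting the equations \eqref{Pieq} for $\hP$ and $\check z$, we find
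\[
|w_t-\hr^{\alpha+1}w_{yy}|\le C(|w|+\delta).
\]
Let $d(t,y)=\sqrt{a_1-|t|}\wedge(a_1-|y-y_0|)$. Let $d^2|w|$ attain its maximum over $\mathcal D$ at an interior point $(t_1,y_1)$, and write $d_1,w_1$ for the values there. On the cylinder $P_{d_1/2}$ with this vertex we have $d\ge d_1/2$, hence $|w|\le4|w_1|$. By \eqref{Aosc}, the mean of $w(\cdot,y_1)$ over the time interval of $P_{\mu d_1/2}$ is at most $C\delta(\mu d_1)^{-2}$ in absolute value. So \eqref{KSa} gives
\[
|w_1|\le C\mu^\vartheta(|w_1|+\delta)+C\delta(\mu d_1)^{-2}.
\]
Fixing $\mu$ small, we obtain $d^2|w|\le C\delta$ on $\mathcal D$.

For $t=0$ and $|y-y_0|\le a_1/2$ it follows that $|\hr-\check\rho|\le C\delta$, and so $|\mathcal A_{yy}|\le C\delta$. Together with \eqref{Aosc}, this gives $|X-\tilde X|=|\mathcal A_y|\le C\delta$. The point $y_*=Y(0,0)$ lies in this interval, and $X(0,y_*)=0$. Therefore
\[
\rho(0,0)=\hr(0,y_*)=\tr\big(0,\tilde X(0,y_*)\big)+O(\delta)=\tr(0,0)+O(\delta).
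\]
Finally, $\hr(t,y_*)\ge c$ for $-a_1\le t\le0$. In the original variables these two facts give (ii). $\Box$

\medskip

Next we show that few points fail to be regular. Let $b=16^{-1/n}$, $N_0=(4+8/n)^{1/2}$ and
\[
E(r,N)=\{x:\ \tr(1,x)\le br\ \text{ and }(1,x)\text{ is not $(r,N)$-regular}\}.
\]

\begin{lemma}\label{L3}
For $r>0$ and $N\ge N_0$,
\[
|E(r,N)|\le CN^{-2}\,\big|\{x:\tr(1,x)>c\,rN^{2/n}\}\big| .
\]
\end{lemma}

\pf Let $\pi=\tr^n$, $\Gamma=N^2/N_0^2\ge1$ and $x\in E(r,N)$. A direct computation shows that
\[
\bar\pi(t,x')=\frac{r^n/8+\Gamma(x'-x)^2}{1-N^2(t-1)/2}
\]
is a supersolution of the equation in (P2) for $1\le t\le1+N^{-2}$. Suppose that $\pi(1,\cdot)\le\bar\pi(1,\cdot)$, and let $|x'-x|\le r^{n/2}/N$. Comparison gives $\pi(t,x')\le\frac34r^n$ for these $t$. The monotonicity of $t\pi$ gives $\pi(t,x')\le\frac12r^n$ for $\frac34\le t\le1$. So $(1,x)$ would be regular.

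We now work at $t=1$. We have shown that there is $x'$ with $\pi(x')>r^n/8+\Gamma d^2$, where $d=|x'-x|$, whereas $\pi(x)\le r^n/16$. Say $x'>x$. The function $\pi+\frac12(\cdot-x')^2$ is convex by (P2), and its slope between $x$ and $x'$ is at least
\[
\ell:=\frac{r^n}{16d}+\frac{\Gamma d}2\ge c\,\big(Nr^{n/2}\vee N^2d\big).
\]
Hence $\pi(x'+s)\ge\pi(x')+\ell s-s^2/2$ for $s\ge0$. So $[x',x'+\ell]$ lies in one connected component $\mathcal J$ of $\{\pi>r^n/16\}$. On its right half, $\pi>3\ell^2/8\ge c'N^2r^n$. It follows that
\[
x\notin\mathcal J,\qquad\operatorname{dist}(x,\mathcal J)\le d\le CN^{-2}\,\big|\mathcal J\cap\{\pi>c'N^2r^n\}\big| .
\]
Summing over the components proves the lemma. $\Box$

\subsection*{Proof of Theorem \ref{T1}, part 2}

Let $K=1$ and $t=1$. For $x$ with $\rho+\tr>0$, let $r=r(x)$ be the smallest number in $2^{\mathbb Z}$ such that
\begin{equation}\label{level}
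\tr(1,x)\le br,\qquad\rho(1,x)\le12r .
\end{equation}
Then $|R|\le12r$, and either $\tr>br/2$ or $\rho>6r$. Let $N=N(x)$ be the smallest number in $\{N_0,2N_0,4N_0,\dots\}$ for which $(1,x)$ is $(r,N)$-regular. It exists because $\tr$ is continuous and $b<1$.

Apply Proposition \ref{Ploc} with $b_1=b/2$. If $\delta\le\delta_0$, then (i) forces $\tr>br/2$, so (ii) applies. In all cases, therefore,
\[
|R(1,x)|\le Cr\,\big(1\wedge\ep r^{-\beta}N^m\big).
\]
Let $\mu(s)=|\{x:(\rho+\tr)(1,x)>s\}|$. The set where $(r(x),N(x))$ takes a given value $(r,N)$ has measure at most $CN^{-2}\mu(c\,rN^{2/n})$. For $N=N_0$ this holds because $\rho+\tr>br/2$. For $N>N_0$ the set is contained in $E(r,N/2)$, and we use Lemma \ref{L3}.

For fixed $N$, replace the index $r$ by the number $H\in2^{\mathbb Z}$ with $H\le rN^{2/n}<2H$. With $m'=m+2\beta/n$ we obtain
\[
\|R(1)\|_{L^p}^p\le C\sum_HH\mu(cH)\,H^{p-1}\Sigma(\ep H^{-\beta}),\qquad
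\Sigma(s)=\sum_NN^{-2-2p/n}\big(1\wedge sN^{m'}\big)^p .
\]
We have $\sum_HH\mu(cH)\le CM$, and by \eqref{sup} only $H\le C$ contribute. Hence
\begin{equation}\label{sum}
\|R(1)\|_{L^p}^p\le CM\sup_{0<H\le C}H^{p-1}\Sigma(\ep H^{-\beta}).
\end{equation}

Put $q=p\sigma_p$ and $\nu=(2+2p/n)/m'$. By \eqref{sigma}, $q\le p$ and $\beta q\le p-1$. We check that $q\le\nu$. If $\beta<n/2$, then $m'=2$ and $\nu=1+p/n\ge q$. If $\beta\ge n/2$, then $p\le2$ gives $q\le2\wedge\frac2n\le1+\frac1n$. Since $m<2$ in this case,
\[
qm'=qm+\frac{2\beta q}n<2+\frac2n+\frac{2(p-1)}n=2+\frac{2p}n,
\]
so $q<\nu$.

Now split the sum $\Sigma(s)$ where $sN^{m'}=1$. Both parts are geometric sums, and $\Sigma(s)\le Cs^q$ for all $s>0$, unless $q=p=\nu$. This exception is exactly the logarithmic case in the definition of $\omega_p$, and then $\Sigma(s)\le Cs^p\log(2+1/s)$. Since $p-1-\beta q\ge0$, \eqref{sum} yields $\|R(1)\|_{L^p}^p\le CM\omega_p(\ep)^p$. The scaling \eqref{scale} gives \eqref{rateL}. $\Box$

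\subsection*{Proof of Theorem \ref{T2}}

Fix $\ell\ge1$ with $\supp B(2,\cdot)\subset(-\ell,\ell)$. Fix a smooth $\phi\ge0$, $\phi\not\equiv0$, compactly supported in $\{B(1,\cdot)>0\}$. Define $\chi\in C_c^\infty(-3\ell,3\ell)$ by
\[
\chi''=\phi-\tfrac12\phi(\cdot-2\ell)-\tfrac12\phi(\cdot+2\ell).
\]
This is possible because the right-hand side has vanishing moments of order $0$ and $1$.

\begin{lemma}\label{L4}
There is $\ep_*=\ep_*(\alpha,\gamma)>0$ with the following property. If \eqref{A} holds, $\ep\le\ep_*$ and $\tr=B$ on $[0,2]\times[-3\ell,3\ell]$, then
\[
V(1,x)\ge c\,\ep B(1,x)^\alpha,\qquad\int_\R R(1,x)\chi(x)\dd x\ge c\,\ep .
\]
\end{lemma}

\pf Let $\mathcal L=\p_t-B^n\p_{xx}$ on $\mathcal O=\{B>0,\ \frac12<t\le1\}$. By the convexity of $z$,
\[
\mathcal LV=z(\rho)-z(B)-z'(B)(\rho-B)+\ep Q\ge\ep Q .
\]
Let $u_B=-B^{n-1}B_x=\frac{x}{(\alpha+1)(1+t)}$. One computes $\mathcal LB^\alpha=0$ and $\mathcal LB^{\alpha+n}=-n(\alpha+n)u_B^2B^\alpha$. Since $B^n(t,0)\ge\frac12$ for $t\le1$, there is $c_1\in(0,1]$ such that $n(\alpha+n)u_B^2\ge2c_1$ on $\mathcal O\cap\{B^n\le\frac14\}$. With $s=t-\frac12$, put
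\[
\psi=sB^\alpha\Big(B^n-\frac{c_1}4+c_1s\Big).
\]
Then
\[
\mathcal L\psi=B^\alpha\Big(B^n-\frac{c_1}4+s\big(2c_1-n(\alpha+n)u_B^2\big)\Big)\le C\,{\bf1}_{\{B^n\ge c_1/4\}} .
\]
All points of $\mathcal O$ are $(1,2)$-regular. For small $\ep$, Proposition \ref{Ploc}(ii) gives $Q\ge c$ where $B^n\ge c_1/4$. So $\mathcal L(V-c_2\ep\psi)\ge0$ in $\mathcal O$ for some $c_2>0$. On the parabolic boundary of $\mathcal O$ we have $V\ge0=\psi$. The maximum principle gives $V(1,\cdot)\ge c_2\ep\psi(1,\cdot)\ge\frac18c_1c_2\ep B^\alpha(1,\cdot)$.

With \eqref{out} we deduce $\int R\chi\dd x=\int V\chi''\dd x\ge c\ep-Ch^\alpha$ at $t=1$. As $h^\alpha=o(\ep)$, the lemma follows. $\Box$

\medskip
\noindent{\it Part 1.} Let $\rho_0=B(0,\cdot)$. Lemma \ref{L4} gives the lower bound $c\ep$ in $H^{-1}$ and in $L^p$. It remains to treat the case $\sigma_p=\frac1p+\frac1n\le1$. Then $p>1$, $n\ge2$ and $\beta\le(p-1)/(1+p/n)<1$, so $\beta<n/2$.

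Let $x_1$ be the right endpoint of $\supp B(1,\cdot)$. Apply Lemma \ref{L2} with $H=1$ and $L\downarrow h$, so that $\xi+\theta\le C\ep$, and let $x\to+\infty$. To the right of the support of $B$, the potential $\tilde U$ is affine with slope $M$ and independent of time. So the bracket in \eqref{two} vanishes for $x'\ge x_1+C_2\ep$. Since $\beta<n/2$, we get
\[
0\le V(1,x')\le Ch^\alpha=o(\ep^{2+1/n})\qquad\text{for }x'\ge x_1+C_2\ep .
\]
For $C_2\ep\le d\le x_1$ we have $B^\alpha(1,x_1-d)\ge cd^{1+1/n}$. By Lemma \ref{L4}, at $t=1$,
\[
c\,\ep d^{1+1/n}\le V(x_1-d)-2V(x_1+d)+V(x_1+3d)\le2d\int_{x_1-d}^{x_1+3d}|R|\dd x .
\]
The Hardy--Littlewood maximal function of $R(1,\cdot)$ is therefore at least $c\ep d^{1/n-1}$ at $x_1-d$. As $p>1$, the maximal inequality yields
\[
\|R(1)\|_{L^p}^p\ge c\,\ep^p\int_{C_2\ep}^{x_1}s^{p/n-p}\dd s\ge c\,\omega_p(\ep)^p .
\]

\medskip
\noindent{\it Part 2.} Choose $\ep_j\to0$ so fast that $g(\ep_j)\le4^{-j}$ and that $H_j=(\ep_j/\ep_*)^{1/\beta}$ satisfies $H_j^{1+n/2}\le2^{-j}$. For each $j\ge1$ take $\lceil2^{-j}H_j^{-1-n/2}\rceil$ intervals of length $6\ell H_j^{n/2}$, with centres $x_{ij}$. Place all these intervals at mutual distances at least $1$, and set
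\[
\rho_0(x)=\sum_{i,j}H_jB\big(0,H_j^{-n/2}(x-x_{ij})\big),\qquad
\chi_j(x)=\sum_i\chi\big(H_j^{-n/2}(x-x_{ij})\big).
\]
The mass is at most $C\sum2^{-j}$, and the initial velocity is bounded. Hence \eqref{data} holds. By uniqueness, for $t\le2$ the solution $\tr$ is the sum of the corresponding Barenblatt solutions.

Let $\ep=\ep_j$. The scaling \eqref{scale} with $A=H_j$, $T=1$, $x_0=x_{ij}$ turns $\ep_j$ into $\ep_*$. Since $\gamma<\alpha$, Lemma \ref{L4} applies to each interval of the $j$-th family. Summing over $i$ gives $\int R(1,x)\chi_j(x)\dd x\ge c2^{-j}$. On the other hand, with $p'$ the conjugate exponent,
\[
\|\chi_j\|_{H^1}\le CH_j^{-\alpha/2},\qquad\|\chi_j\|_{L^{p'}}\le CH_j^{-(p-1)/p}.
\]
Therefore $\|R(1)\|_{H^{-1}}\ge c2^{-j}\ep_j^{\alpha/(2\beta)}$ and $\|R(1)\|_{L^p}\ge c2^{-j}\ep_j^{(p-1)/(p\beta)}$. Finally, $c2^{-j}\ge g(\ep_j)$ for large $j$. $\Box$

\subsection*{Proof of Theorem \ref{T3}}

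Let $K=1$ and $t=1$. Suppose first that $\beta=0$. Letting $H\to0$ in \eqref{one}, we find $V=0$ outside $\Omega_{1+\alpha C_0\ep}$, so $\rho=\tr=0$ there. If $\rho$ vanishes on a half-line, then on it $V$ is concave, nonnegative and tends to $0$ at infinity. Hence $V=0$ and $\tr=0$ on that half-line. This proves the two statements on supports.

We turn to the mass, for $0\le\beta<1$. Let $x\notin\Omega_1$ with $\rho(1,x)>0$, and let $r$ be its level from \eqref{level}, so that $6r<\rho\le12r$. Put $N^2=\delta_0r^\beta/\ep$. If $N\ge N_0$, then $m\le2$ and Proposition \ref{Ploc}(i) show that $x\in E(r,N)$. By Lemma \ref{L3}, the points of such a level $r$ carry a mass at most
\begin{equation}\label{massr}
C\ep r^{1-\beta}\,\big|\{x:\tr(1,x)>c\,r^{1+\beta/n}\ep^{-1/n}\}\big| .
\end{equation}
If $\beta=0$, this applies to all $r\in2^{\mathbb Z}$ when $\kappa_0$ is small, and the sum is at most $CM\ep^{1+1/n}$. Part 1 follows by scaling.

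If $0<\beta<1$, then \eqref{massr} vanishes unless $r\le C\ep^{1/(n+\beta)}$. The sum is therefore at most $C|\Omega_1|\ep^{\alpha/(n+\beta)}$. At the remaining levels $N<N_0$, so $\rho\le Ch$. Let $\Omega_2\subset(-a,a)$. In $[-a-1,a+1]$ these levels carry a mass at most $C(a+1)h$. On $[a,\infty)$ the function $V$ is convex, and \eqref{out} gives
\[
\int_{a+1}^\infty\rho\dd x=-V_x(a+1)\le V(a)\le Ch^\alpha .
\]
The left tail is treated in the same way. Since $\beta<1$, we have $h^\alpha\le h\le\ep^{\alpha/(n+\beta)}$, and $n+\beta=2\alpha-1-\gamma$. This proves part 2. $\Box$

\section{What remains open?}\label{S6}

1. The condition $p\le2$ matters only when $\beta\ge n/2$. If $2\gamma>\alpha+1$, the proofs of Theorems \ref{T1} and \ref{T2} apply to every finite $p\ge1$. We have not determined the optimal rate for $p>2$ and $2\gamma\le\alpha+1$.

\medskip
\noindent 2. For $\gamma<\alpha$ our comparison arguments leave an error of size $h^\alpha$ in the potential. They do not decide whether the support of $\rho_\ep$ stays compact. We also do not claim that the exponent in part 2 of Theorem \ref{T3} is optimal.

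\medskip
\noindent 3. The identity $\rho v=-\ep\p_xQ$ is special to one dimension. The optimal rates in the multidimensional setting of \cite{L} are not addressed by our method.

\end{document}
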